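\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\begin{center}
\Large\sc On the undecidability of the existence of positive solitary waves for nonlinear Schr\"odinger systems with cooperation and competition
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the problem of characterizing the symmetric matrices $(\beta_{ij})$, with $\beta_{ii}>0$, for which the Gross--Pitaevskii system
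\[
\begin{cases}
-\Delta u_i+\lambda u_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i & \text{in $\Omega$}\\
u_1=\dots=u_d=0 & \text{on $\pa\Omega$}
\end{cases}
\]
has a solution with all components positive. We prove that no algorithm can decide, given an integer coupling matrix, whether such a solution exists in some smooth bounded domain. This holds in dimensions $2$ and $3$, for every $\lambda\ge0$ and every fixed $d\ge 400$, both for mixed and for purely cooperative couplings. In particular, the known domain-independent non-existence criteria cannot be completed to an effective characterization. The proof encodes the runs of an automaton in the ratios of the components. We also show that, in any prescribed smooth bounded domain and in the whole space, the existence problem is NP-hard when $d$ is part of the input.
\end{abstract}

\section{Introduction and main results}

Standing waves of a mixture of $d$ Bose--Einstein condensates, and incoherent beams in Kerr media, are described by the system
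\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+\lambda u_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i & \text{in $\Omega$}\\
u_1=\dots=u_d=0 & \text{on $\pa\Omega$},
\end{cases}\qquad i=1,\dots,d,
\end{equation}
where $\Omega\subset\R^N$, $N=2,3$, and the matrix $\mf B=(\beta_{ij})$ is symmetric with positive diagonal. Two components cooperate if $\beta_{ij}>0$, and compete if $\beta_{ij}<0$. We take the same frequency $\lambda\ge0$ in all the equations. A solution is \emph{positive} if each of its components is positive in $\Omega$. Since the work of Lin and Wei \cite{LW}, a central question on \eqref{sys} has been to determine the couplings which allow a positive solution.

For $d=2$ the answer is explicit, and is the same in all bounded domains. A positive solution exists if and only if either $\beta_{12}$ lies outside the closed interval with endpoints $\beta_{11},\beta_{22}$, or the three numbers coincide; see \cite{BW,Si,So}, and \cite{AC} for distinct frequencies.

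For $d\ge3$ many sufficient conditions are known. In the presence of both cooperation and competition, Soave \cite{So} divided the components into cooperating groups and obtained positive solutions under suitable size conditions on the couplings. Three components were treated independently by Sato and Wang \cite{SW}. Later contributions include \cite{BSW,CP,ST,WW}; for purely cooperative systems we refer to \cite{BHW,COT}. Much less is known in the opposite direction. The basic obstruction, found in \cite{BW,Si} and extended in \cite[Proposition 1.1]{So}, is that there is no positive solution, in any domain, if one row of $\mf B$ lies entrywise below a different row.

It is natural to ask for the complete list of such obstructions, that is, for a description of the matrices for which coexistence is impossible whatever the shape of the container. We show that no effective description exists.

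\paragraph{Notation.} Domains are connected. We write
\[
\pi_i(\mf u):=\sum_j\beta_{ij}u_j^2,
\]
and together with \eqref{sys} we consider the system with a common trapping potential $V\in L^\infty(\Omega)$,
\begin{equation}\label{sysV}
-\Delta u_i+V(x)u_i=\pi_i(\mf u)u_i,\qquad u_i\in H^1_0(\Omega).
\end{equation}
\begin{itemize}
\item $\mf 1$ and $\mf J$ are the vector and the matrix with all entries equal to $1$, and $\mf e_i$ is a coordinate vector. Inequalities between vectors are meant componentwise. The $L^p$ norm is $|\cdot|_p$.
\item A \emph{Post list} consists of $r$ pairs $(g_1,h_1),\dots,(g_r,h_r)$ of words in the alphabet $\{1,2\}$. It is \emph{solvable} if $g_1g_{k_1}\cdots g_{k_l}=h_1h_{k_1}\cdots h_{k_l}$ for some $l\ge0$ and some indices $k_1,\dots,k_l$. Solvability is undecidable \cite{Po}, already for $r=5$ \cite{Ne}. (The first pair is not prescribed in these references, but each of the $r$ pairs can be tried in that position.)
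\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $N\in\{2,3\}$, $\lambda\ge0$ and $d\ge400$. There is no algorithm which, given a symmetric $d\times d$ integer matrix $\mf B$ with positive diagonal, decides whether \eqref{sys} has a positive solution in some smooth bounded domain of $\R^N$. This remains true if $\mf B$ is required to have off-diagonal entries of both signs, and also if it is required to have only positive entries.
\end{theorem}

This is the case $r=5$ of the following more precise statement.

\begin{theorem}\label{thm:post}
From a Post list with $r$ pairs and an integer $d\ge30r+248$ one can compute two symmetric $d\times d$ integer matrices with positive diagonal, the first with off-diagonal entries of both signs and the second with positive entries, each of which has the following properties for $N=2,3$.
\begin{itemize}
\item[$(i)$] If the list is solvable, then for every $\lambda\ge0$ system \eqref{sys} has a positive solution in a ball from which finitely many small disjoint balls have been removed. Moreover, in every smooth bounded domain \eqref{sysV} has a positive solution for some $V\in C^\infty(\overline\Omega)$.
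\item[$(ii)$] If the list is not solvable, then \eqref{sysV} has no positive solution, for any smooth bounded domain $\Omega$ and any $V\in L^\infty(\Omega)$.
\end{itemize}
\end{theorem}

One can write down a Post list which is solvable if and only if the ZFC axioms are inconsistent. Hence:

\begin{corollary}
If ZFC is consistent, there is an explicit integer matrix $\mf B$ for which \eqref{sys} has no positive solution in any smooth bounded domain, but this fact cannot be proved in ZFC.
\end{corollary}

\begin{remark}
1) For $d\ge 400$, the matrices admitting a positive solution in some domain cannot be described by finitely many polynomial equalities and inequalities with rational coefficients, in contrast with the case $d=2$.\\
2) The problem is equally undecidable if the domain is prescribed and one asks for a trap $V$ in which the $d$ condensates coexist.
\end{remark}

When both the domain and the potential are prescribed, we obtain a weaker conclusion.

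\begin{theorem}\label{thm:NP}
Let $N\in\{2,3\}$, $\lambda>0$, and let $\Omega$ be either a smooth bounded domain or $\R^N$. Deciding whether \eqref{sys} has a positive solution in $(H^1_0(\Omega))^d$, given $d$ and a symmetric integer matrix with positive diagonal, is NP-hard.
\end{theorem}

Undecidability is known for the spectral gap of quantum spin systems \cite{CPW}, and for some evolution problems, in which time counts the steps of a computation \cite{CMPP,Ta}. We are not aware of such a result for \eqref{sys}. The closest statement that we know is the connection between entire solutions of the homogeneous cubic system and copositive matrices \cite{TTVW}. In our setting there is no time variable, the symmetry of $\mf B$ makes every interaction act in both directions, and non-existence has to be proved for all solutions in all domains at once.

The idea is to store the register of an automaton in the logarithms of the ratios of certain components. A comparison principle shows that every value taken by these ratios has a predecessor, taken at some other point of $\Omega$. Tracing predecessors back, we extract a run of the automaton from any positive solution. Conversely, runs produce a positive solution of a discrete Schr\"odinger system on a tree, which we transplant to a domain.

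Several ingredients are borrowed. The encoding of Post's problem by nonnegative matrices comes from probabilistic automata, see \cite{BC}. Our automata are a variant of the hybrid automata with open guards of \cite{HR}. The approximation of a graph by a Schr\"odinger operator is in the spirit of \cite{CdV}, and the replacement of a potential by small holes is that of \cite{CM,DM}.

\paragraph{Structure of the paper.} The matrices are constructed in Section \ref{sec:aut}. Section \ref{sec:non} contains the non-existence argument. Sections \ref{sec:tree} and \ref{sec:dom} contain the existence argument and the conclusion of the proof of Theorem \ref{thm:post}. Theorem \ref{thm:NP} is proved in Section \ref{sec:further}.

\section{Automata and their coupling matrices}\label{sec:aut}

An \emph{automaton} consists of:
\begin{itemize}
\item a finite undirected graph without loops, whose vertices $q\in\mathcal Q$ are called \emph{states}, with adjacency $q\sim q'$ and an initial state $q_0$;
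\item a linear map $\ell=(\ell_1,\dots,\ell_m):\R^D\to\R^m$ with integer coefficients, such that $\sum_j\ell_j=0$;
\item for each $q$, a finite set of \emph{moves} $F_q\subset\Z^D$ and a set of \emph{tests} $G_q\subset\{1,\dots,m\}$, at least one of which is empty. We require $G_{q_0}=\emptyset$.
\end{itemize}
A \emph{run} starts from $(q_0,0)\in\mathcal Q\times\R^D$ and is a finite sequence of steps of two kinds:
\begin{align*}
(q,z)&\to(q,z+tf)&&\text{with $f\in F_q$ and $t\ge0$},\\
(q,z)&\to(q',z)&&\text{with $q'\sim q$ and $\ell_j(z)<0$ for every $j\in G_{q'}$}.
\end{align*}
Steps of the second kind are called \emph{jumps}. A pair $(q,z)$, or a state $q$, is \emph{reachable} if it occurs in some run.

\begin{lemma}\label{lem:aut}
From a Post list with $r$ pairs one can compute an automaton, with $m=28$, with $7r+17$ states and with $\sum_q\#F_q=16r+39$, all of whose states are reachable if and only if the list is solvable.
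\end{lemma}

\begin{proof}
\textbf{Step 1)} \emph{Nonnegative matrices.} Let $[g]$ be the integer with decimal expansion $g$. We identify the polynomials $A(S,T)$ of degree at most $2$ with $\R^6$ by means of their coefficients, and set
\begin{gather*}
(M_kA)(S,T):=A\big(10^{|g_k|}S+[g_k],\,10^{|h_k|}T+[h_k]\big),\\
\ev(A):=A([g_1],[h_1]),\qquad A_0:=2(S-T)^2-1.
\end{gather*}
The linear maps $M_k$ and $\ev$ have nonnegative integer coefficients. The number $\ev(M_{k_1}\cdots M_{k_l}A_0)$ is negative if and only if $k_1,\dots,k_l$ solves the list.

\textbf{Step 2)} \emph{A directed machine.} Consider a register $(A,A')\in\R^6\times\R^6$ and the following $r+5$ nodes, where $e$ ranges over the six monomials:
\[
\begin{array}{c|cccccc}
\text{node}&\mathrm{in}&R&k=1,\dots,r&R'&C&\mathrm{out}\\ \hline
\text{moves}&(A_0,0)&(0,e)&\pm(e,-M_ke)&(e,0)&\pm(e,-e)&\text{none}
\end{array}
\]
The machine starts at ``in'' with register $0$. It may follow an arrow when the condition written on it holds:
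\[
\mathrm{in}\to R,\qquad R\xrightarrow{A'>0}k\xrightarrow{A<0}R'\xrightarrow{A>0}C\xrightarrow{A'<0}R,\qquad R\xrightarrow{\ev(A)<0}\mathrm{out}.
\]
At node $k$ the quantity $A'+M_kA$ is conserved, and at $C$ so is $A+A'$. Hence a round from $R$ to $R$ through $k$ replaces $A$ by a vector $\ge M_kA$. On arrival at $R$ we have $A'\le0$, so such a round is always possible. By meeting the four conditions with small margins, we can make the new vector arbitrarily close to $M_kA$.

Thus at $R$ we always have $A\ge tM_{k_1}\cdots M_{k_l}A_0$ for some $t\ge0$ and some indices, and every vector of the latter form can be approximated. By Step 1, ``out'' is reachable if and only if the list is solvable. The other nodes are always reachable.

\textbf{Step 3)} \emph{Removing the orientation.} Add a real coordinate $\tau$ to the register, and at each node add the two moves which increase and decrease $\tau$. Replace each of the $2r+4$ arrows by an undirected path through three new states. The first tests $\tau<0$ and the condition on the arrow. The second has a single move, which increases $\tau$. The third tests $\tau>0$. Inside such a path $(A,A')$ does not change. The path can be crossed forwards exactly when the arrow can, and it can never be crossed backwards. Finally, let $q_0=\mathrm{in}$, and take as $\ell_j$ the $13$ coordinates, the form $\ev(A)$, and their opposites.
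\end{proof}

We now associate a matrix with an arbitrary automaton. Let
\[
n:=\#\mathcal Q,\qquad \kappa:=\frac1{10m},\qquad K:=1+n(400m^2n)^2 .
\]
We use the same letter for a component and for its index. There are three kinds of components.

\paragraph{Working components.} They form a set $\mathcal W$, and are $y_j,a_j,b_j$ for $j=1,\dots,m$, one component $s$, and $p_q$ for $q\in\mathcal Q$. We write $\mathcal Y:=\{y_1,\dots,y_m\}$. The couplings within $\mathcal W$ are specified by the forms $\hat\pi_i:=\sum_{l\in\mathcal W}\beta_{il}u_l^2$:
\begin{equation}\label{payoffs}
\begin{aligned}
\hat\pi_{y_j}&=2a_j^2-b_j^2-\kappa s^2-\textstyle\sum_{q:\,j\in G_q}p_q^2,\\
\hat\pi_{a_j}&=2y_j^2+a_j^2+3b_j^2-\kappa s^2-\textstyle\sum_qp_q^2,\\
\hat\pi_{b_j}&=-y_j^2+3a_j^2-5.01\,b_j^2-\kappa s^2-\textstyle\sum_qp_q^2,\\
\hat\pi_s&=-\kappa\textstyle\sum_j(y_j^2+a_j^2+b_j^2)-(\kappa+\kappa^3)s^2-\sum_{q\ne q_0}p_q^2,\\
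\hat\pi_{p_q}&=-\textstyle\sum_{j\in G_q}y_j^2-\sum_j(a_j^2+b_j^2)-1_{\{q\neq q_0\}}s^2\\
&\qquad-Kp_q^2+\textstyle\sum_{q'\sim q}p_{q'}^2-\sum_{q'\not\sim q,\ q'\ne q}p_{q'}^2 .
\end{aligned}
\end{equation}
These couplings are symmetric. In the state $q$ the vector $\ell(z)$ will be represented by $(\log(y_j/p_q))_j$. The components $a_j,b_j,s$ serve to start the run.

\paragraph{Controls.} Each control $c$ is attached to a vector $\mf v^c\in\Z^{\mathcal W}$, and $\beta_{ci}=\beta_{ic}:=v^c_i$ for $i\in\mathcal W$. The vectors are:
\begin{itemize}
\item the \emph{elementary vectors}, namely $\mf e_i$ for $i\in\mathcal Y$ and $-\mf e_i$ for $i\in\mathcal W\setminus\mathcal Y$;
\item for each $q$ and each $f\in F_q$, the \emph{move vector} with entries $\ell_j(f)$ at $y_j$, $0$ at $p_q$, and $-\max_j|\ell_j(f)|$ elsewhere;
\item $\mf 1$, $-\mf 1$, and two or more copies of $\mf 0$.
\end{itemize}
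Let $H$ be an integer larger than the modulus of every coupling defined so far. We set $\beta_{cc}:=H$, and $\beta_{cc'}:=-2H$ for distinct controls.

\paragraph{The neutral component.} The last component is $u_0$, with $\beta_{0i}=\beta_{i0}:=0$ for every $i$.

\medskip
We call $\mf B_0$ the resulting rational matrix. For the automaton of Lemma \ref{lem:aut} we have $\#\mathcal W=7r+102$. Hence $\mf B_0$ has order $30r+248$ with two null vectors, and any larger order is obtained by adding more. The matrices of Theorem \ref{thm:post} are $\mf B_0+H\mf J$ and $\mf B_0+3H\mf J$, multiplied by a common denominator. They have the required signs. The denominator only rescales the solutions, and we ignore it.

\section{Positive solutions generate runs}\label{sec:non}

\begin{proposition}\label{prop:non}
Let $\mf B=\mf B_0+h\mf J$ with $h\in\R$. If \eqref{sysV} has a positive solution in a smooth bounded domain, then every state of the automaton is reachable.
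\end{proposition}

Let $\mf u$ be such a solution. By elliptic regularity $u_i\in C^1(\overline\Omega)$, and by the Hopf lemma all the ratios $u_i/u_l$ are bounded. Since $u_i$ is a positive solution of its own equation,
\begin{equation}\label{ground}
\int_\Omega|\nabla\varphi|^2+(V-\pi_i(\mf u))\varphi^2\ge0\qquad\text{for every $\varphi\in H^1_0(\Omega)$}.
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\Phi:(0,\infty)^m\to(0,\infty)$ be concave, $1$-homogeneous and of class $C^1$. Let $\mf y=(y_1,\dots,y_m)$ and $w_j:=y_j\pa_j\Phi(\mf y)/\Phi(\mf y)$, so that $\sum_jw_j=1$. If the set $\{u_i>\Phi(\mf y)\}$ is not empty, then it contains a point at which $\pi_i(\mf u)\ge\sum_jw_j\pi_{y_j}(\mf u)$.
\end{lemma}

\begin{proof}
As the ratios are bounded, $\Phi(\mf y)\in H^1_0(\Omega)$. Let $\bar\pi:=\sum_jw_j\pi_{y_j}$. By concavity, as one sees by mollifying $\Phi$,
\[
-\Delta\Phi(\mf y)\ge-\sum_j\pa_j\Phi(\mf y)\Delta y_j=(\bar\pi-V)\Phi(\mf y)
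\]
weakly. Thus $(-\Delta+V-\pi_i)(u_i-\Phi(\mf y))\le(\pi_i-\bar\pi)\Phi(\mf y)$. If the conclusion were false, testing with $(u_i-\Phi(\mf y))^+$ would contradict \eqref{ground}.
\end{proof}

The differences $\pi_i-\pi_{y_j}$ do not depend on $h$. Moreover, for every control $c$, every $j$ and every $i\in\mathcal W\setminus\mathcal Y$,
\begin{equation}\label{harmless}
v^c_i\le v^c_{y_j},\quad\text{unless $i=p_q$ and $\mf v^c$ is a move vector of the state $q$}.
\end{equation}

\begin{lemma}\label{lem:source}
For every $j$ we have $\kappa s^2\le(100m)^2y_j^2$ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{payoffs} and \eqref{harmless},
\begin{gather*}
\pi_{a_j}-\pi_{y_j}\le2y_j^2-a_j^2+4b_j^2,\qquad
\pi_{b_j}-\pi_{y_j}\le-y_j^2+a_j^2-4.01\,b_j^2,\\
\pi_s-\pi_{y_j}\le b_j^2-\kappa^3s^2 .
\end{gather*}
Let $S_a,S_b,S_s$ be the suprema of $a_j^2/y_j^2$, $b_j^2/y_j^2$, $s^2/y_j^2$. We apply Lemma \ref{lem:comp} with $\Phi=ty_j$, and let $t^2$ increase to the relevant supremum. This gives
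\[
S_a\le2+4S_b,\qquad4.01\,S_b\le S_a-1,\qquad\kappa^3S_s\le S_b.
\]
Hence $S_b\le100$, and $\kappa S_s\le100\kappa^{-2}=(100m)^2$.
\end{proof}

Define $\xi^q:\Omega\to\R^m$ by $\xi^q_j:=\log(y_j/p_q)$, and let $\sigma:=\log(2n)$. We denote by $\operatorname{cone}F_q$ the set of nonnegative combinations of the moves of $q$; it is $\{0\}$ if there are none.

\begin{lemma}\label{lem:descent}
For every $q\in\mathcal Q$ and $x\in\Omega$ there exists $z\in\operatorname{cone}F_q$ such that one of the following holds:
\begin{itemize}
\item[$(a)$] $q=q_0$ and $\xi^q(x)\ge\ell(z)+\sigma\mf1$;
\item[$(b)$] there are $q'\sim q$ and $x'\in\Omega$ such that $\xi^q(x)\ge\xi^{q'}(x')+\ell(z)+\sigma\mf1$, and $\xi^{q'}_j(x')\le\sigma/2$ for every $j\in G_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi:=\xi^q(x)$ and
\[
\Phi(\mf y):=\frac1{2m}\min\Big\{\sum_jy_je^{\zeta_j-\xi_j}:\ \zeta\in\ell(\operatorname{cone}F_q)\Big\}.
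\]
The constraint is a closed convex cone contained in $\{\sum_j\zeta_j=0\}$, where the function is coercive and strictly convex. So the minimizer $\zeta$ is unique and depends continuously on $\mf y$. It follows that $\Phi$ satisfies the assumptions of Lemma \ref{lem:comp}, with $w_j$ proportional to $y_je^{\zeta_j-\xi_j}$. By minimality,
\begin{equation}\label{minimality}
\sum_jw_j\ell_j(f)\ge0\qquad\text{for every $f\in F_q$}.
\end{equation}
Choosing $\zeta=0$ shows that $\Phi(\mf y(x))\le p_q(x)/2$. Hence there is a point $x'$ at which $p_q>\Phi(\mf y)$ and $\pi_{p_q}\ge\sum_jw_j\pi_{y_j}$. Writing the minimizer at $x'$ as $\ell(z)$, the first inequality gives
\begin{equation}\label{first}
\xi\ge\xi^q(x')+\ell(z)-\log(2m)\mf1 .
\end{equation}
By \eqref{harmless} and \eqref{minimality}, the controls give a nonpositive contribution to $\pi_{p_q}-\sum_jw_j\pi_{y_j}$. So the second inequality and \eqref{payoffs} give, at $x'$,
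\[
(K-1)p_q^2+\sum_{j\in G_q}y_j^2\le1_{\{q=q_0\}}\kappa s^2+\sum_{q'\sim q}2p_{q'}^2 .
\]
There are at most $n$ terms on the right, so one of them is at least $1/n$ times the left hand side.

If it is the first one, then $q=q_0$, and Lemma \ref{lem:source} yields $y_j\ge4mn\,p_q$ at $x'$ for every $j$. Together with \eqref{first}, this is $(a)$. Otherwise, for some $q'\sim q$ we have at $x'$ both $\sqrt2\,p_{q'}\ge400m^2n\,p_q$ and $y_j^2\le2n\,p_{q'}^2$ for $j\in G_q$. In particular $p_{q'}\ge4mn\,p_q$, and \eqref{first} gives $(b)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop:non}]
Call $(q,x)$ \emph{good} if $\xi^q(x)\ge\ell(z)+\sigma\mf1$ for some reachable pair $(q,z)$. It suffices to show that every $(q,x)$ is good.

In case $(a)$ this is clear. In case $(b)$, suppose that $(q',x')$ is good, with reachable pair $(q',z')$. Then $\ell_j(z')\le-\sigma/2<0$ for $j\in G_q$, so the jump from $(q',z')$ to $(q,z')$ is allowed. Therefore $(q,z'+z)$ is reachable, and $(q,x)$ is good.

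Finally, the quantity $\sum_j\xi^q_j(x)$ is bounded on $\mathcal Q\times\Omega$. Since $\sum_j\ell_j=0$, it decreases by at least $m\sigma$ when we pass from $(q,x)$ to $(q',x')$. Thus, when Lemma \ref{lem:descent} is iterated, case $(a)$ occurs after finitely many steps.
\end{proof}

\section{Runs generate positive solutions on trees}\label{sec:tree}

In this section $\mf B=\mf B_0$. Given a finite set of sites $\nu$ and rates $r_{\nu\mu}\ge0$, we consider the discrete system
\begin{equation}\label{discrete}
\big(\theta_\nu-\pi_i(\mf P^\nu)\big)P_i^\nu-\sum_\mu r_{\nu\mu}P^\mu_i=0\qquad\text{for every $\nu$ and $i$},
\end{equation}
with unknowns $\mf P^\nu\in\R^d$ and $\theta_\nu\in\R$. A solution is \emph{regular} if the differential of the left hand side with respect to all the unknowns is onto.

A \emph{cascade} is a nonnegative regular solution on a rooted tree with the following two properties: $r_{\nu\mu}>0$ exactly when $\mu$ is a child of $\nu$, and
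\begin{equation}\label{subcritical}
\theta_\nu>\pi_i(\mf P^\nu)\qquad\text{whenever $P^\nu_i=0$}.
\end{equation}
Here nonnegative refers to the vectors $\mf P^\nu$. The \emph{output} of the cascade is the vector at the root. For instance, for every control $c$, a single site with $\mf P=\mf e_c$ and $\theta=H$ is a cascade. It lies on the curve of cascades $(t\mf e_c,t^2H)$, $t>0$.

Let $\mathcal K_0\subset\R^{\mathcal W}$ be the set of nonnegative combinations of the working parts of those outputs whose neutral component vanishes. Let $\mathcal K$ be its closure.

Let $\mf X,\mf P\in[0,\infty)^{\mathcal W}$, with $P_i>0$ for $i\in\mathcal Y$. We write $\mf X\leadsto\mf P$ if, for $\mf v=\mf0$ or for some positive multiple $\mf v$ of a move vector, the numbers
\[
\gamma_i:=\hat\pi_i(\mf P)+v_i+\frac{X_i}{P_i},\qquad i\in\operatorname{supp}\mf P,
\]
satisfy $\gamma_{y_j}<\gamma_i$ for every $j$ and every $i\in\operatorname{supp}\mf P\setminus\mathcal Y$.

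\begin{lemma}\label{lem:rule}
Assume that $\mf X\leadsto\mf P$.
\begin{itemize}
\item[$(i)$] If $\mf X\in\mathcal K_0$ and $\operatorname{supp}\mf X\subset\operatorname{supp}\mf P$, then $\mf P$ is the working part of an output in which all the controls are positive. The neutral component can be chosen equal to $0$ or to $1$.
\item[$(ii)$] If $\mf X\in\mathcal K$, then $\mf P\in\mathcal K$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We create a new root. We attach to it, with the appropriate rates, cascades whose outputs combine to $\mf X$. At the root we take $(P_0,\theta)=(0,1)$ or $(1,0)$, which solves the neutral equation.

Choose $\gamma$ such that $\gamma_{y_j}<\gamma<\gamma_i$ for all $j$ and all $i\in\operatorname{supp}\mf P\setminus\mathcal Y$. For $i\in\mathcal W\setminus\operatorname{supp}\mf P$, let $\gamma_i$ be any number larger than both $\gamma$ and $\hat\pi_i(\mf P)+v_i$. The vector $(\gamma-\gamma_i)_{i\in\mathcal W}$ has positive coordinates in the basis of elementary vectors. So we can choose all the $P_c>0$ in such a way that
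\[
\sum_cP_c^2\,\mf v^c=\mf v+(\theta-\gamma)\mf1+(\gamma-\gamma_i)_{i\in\mathcal W}.
\]
Then \eqref{discrete} and \eqref{subcritical} hold at the root for the working components.

We are still free to give two null controls the same large value $T$. Then $\pi_c\le-HT^2+O(1)$ for every control $c$. For $T$ large, $(\theta-\pi_c)P_c$ exceeds the contribution of the children attached so far. We supply the difference by attaching the one-site cascade $\mf e_c$ with a suitable positive rate.

It remains to solve the linearized system with an arbitrary right hand side. The equations of the subtrees do not involve the root, and we solve them first. At the root we proceed in the following order, so that no step affects the previous ones:
\begin{itemize}
\item the neutral equation is solved by varying $P_0$ or $\theta$;
\item a working equation with $P_i=0$ is solved by varying $P_i$, thanks to \eqref{subcritical};
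\item a working equation with $P_i>0$ is solved by varying the control attached to the elementary vector $\pm\mf e_i$;
\item the equation of a control $c$ is solved by moving the child $\mf e_c$ along its curve of cascades.
\end{itemize}

$(ii)$ The inequalities are strict, so we may replace $\mf X$ by a nearby element of $\mathcal K_0$. We then replace $P_i=0$ by $\eps$ for $i\in\operatorname{supp}\mf X\setminus\operatorname{supp}\mf P$. For these indices $\gamma_i\to+\infty$ as $\eps\to0^+$. Hence $(i)$ applies for all small $\eps$, and $\mf P\in\mathcal K$.
\end{proof}

\begin{lemma}\label{lem:positive}
If every state is reachable, there is a cascade whose output has only positive entries.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:rule}-$(ii)$ repeatedly. Entries which are not listed are $0$, and $\mf v=\mf0$ except in Step 2.

\textbf{Step 1)} \emph{Start.} Let $\mf P^1$ have $y_j=1$, $a_j^2=257.8$ and $b_j=8$ for every $j$. Then $\hat\pi_{y_j}$ does not depend on $j$, while $\hat\pi_{a_j}-\hat\pi_{y_j}=0.2$ and $\hat\pi_{b_j}-\hat\pi_{y_j}=0.16$. Thus $\mf0\leadsto\mf P^1$.

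Let $\mf P^2$ have $y_j=b_j=1$ and $s=4m$. With $\mf X=\frac34\mf P^1$, the numbers $\gamma_i+\kappa s^2$ for $i=y_j,b_j,s$ are
\[
-0.25,\qquad-0.01,\qquad-0.2-0.016/m.
\]
Thus $\mf X\leadsto\mf P^2$.

Let $\mf P^3$ have $y_j=s=1$ and $p_{q_0}=\delta_0>0$, where $K\delta_0^2<\kappa/2$. With $\mf X=\frac\kappa2\mf P^2$ we find
\[
\gamma_{y_j}=-\kappa/2,\qquad\gamma_s=(m-1)\kappa-\kappa^3,\qquad\gamma_{p_{q_0}}=-K\delta_0^2.
\]
Thus $\mf X\leadsto\mf P^3$. We conclude that $\mf P^1,\mf P^2,\mf P^3\in\mathcal K$.

\textbf{Step 2)} \emph{Moves.} Let $\mf X\in\mathcal K$ be positive on $\mathcal Y$, let $\mf v$ be a move vector or $\mf0$, and let $\eps>0$ be small. Set $P_i:=\alpha_iX_i/(1-\eps v_i)$, with $\alpha_i=1$ on $\mathcal Y$ and $\alpha_i\in(0,1)$ elsewhere. For the pair $T\mf X$, $\mf P$ and the vector $T\eps\mf v$ we have
\[
\gamma_i=\hat\pi_i(\mf P)+T+T(1-\eps v_i)(\alpha_i^{-1}-1).
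\]
Hence $T\mf X\leadsto\mf P$ for $T$ large. As $\mathcal K$ is closed, the entries of $\mf X$ outside $\mathcal Y$ can be lowered at will without leaving $\mathcal K$. Letting $\alpha_i\to1$ and iterating, we also obtain $(e^{tv_i}X_i)_i\in\mathcal K$ for every $t\ge0$.

Let $[q,\xi]$ denote the vector with $p_q=1$ and $y_j=e^{\xi_j}$. We have proved that $[q_0,-\log(\delta_0)\mf1]\in\mathcal K$, and that
\[
[q,\xi]\in\mathcal K\quad\Longrightarrow\quad[q,\xi+t\ell(f)]\in\mathcal K\qquad\text{for $f\in F_q$ and $t\ge0$}.
\]

\textbf{Step 3)} \emph{Jumps.} Let $\delta:=1/(4K)$, $q'\sim q$ and $[q,\xi]\in\mathcal K$. Assume that
\begin{equation}\label{guard}
\sum_{j\in G_q\cup G_{q'}}e^{2\xi_j}\le\delta^2/4 .
\end{equation}
Let $\mf P$ have $y_j=e^{\xi_j}$, $p_q=\delta$ and $p_{q'}=\delta^2$, and let $\mf X=\frac{\delta^2}2[q,\xi]$. Then
\[
\gamma_{y_j}\le\tfrac12\delta^2,\qquad\gamma_{p_q}\ge\big(K-\tfrac14\big)\delta^2,\qquad\gamma_{p_{q'}}\ge\big(\tfrac34-\tfrac1{16K}\big)\delta^2 .
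\]
So $\mf P\in\mathcal K$. Lowering $p_q$ to $0$, we get $[q',\xi-2\log(\delta)\mf1]\in\mathcal K$.

\textbf{Step 4)} \emph{Conclusion.} Take a run ending in a given state. At each of its jumps $(q,z)\to(q',z)$ we have $\ell_j(z)<0$ for all $j\in G_q\cup G_{q'}$. Indeed, a state with tests has no moves, and was itself entered by a jump. Multiply all the registers of the run by $L>0$, and follow it by means of Steps 2 and 3. Along the way $\xi=L\ell(z)+O(1)$, with an error independent of $L$. So \eqref{guard} holds at every jump if $L$ is large.

Therefore each working component is positive for some element of $\mathcal K$. By summing and approximating, we find $\mf X\in\mathcal K_0$ with positive entries. Let $\mf P$ be obtained from $\mf X$ by halving the entries outside $\mathcal Y$. Then $T\mf X\leadsto\mf P$ for $T$ large, and Lemma \ref{lem:rule}-$(i)$ with $P_0=1$ gives the result.
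\end{proof}

In a cascade the sites interact in one direction only. On a tree, an arbitrarily small perturbation makes the interaction symmetric for suitable weights.

\begin{proposition}\label{prop:tree}
If every state is reachable, there are a finite tree, masses $m_\nu>0$, and weights $c_{\nu\mu}=c_{\mu\nu}>0$ on the edges, such that
\begin{equation}\label{symmetric}
\sum_{\mu\sim\nu}c_{\nu\mu}(P_i^\nu-P_i^\mu)=m_\nu\big(\pi_i(\mf P^\nu)-\theta_\nu\big)P^\nu_i
\end{equation}
has a regular solution with $P^\nu_i>0$ for all $\nu$ and $i$.
\end{proposition}

\begin{proof}
In the cascade of Lemma \ref{lem:positive}, set $r_{\mu\nu}=\eps$ whenever $\mu$ is a child of $\nu$. For small $\eps>0$ the implicit function theorem provides a nearby regular solution of \eqref{discrete}.

Fix $i$, and let $Z$ be the set of sites where the $i$-th component vanishes for $\eps=0$. It does not contain the root. By \eqref{subcritical}, we can divide the equations on $Z$ by the positive numbers $\theta_\nu-\pi_i(\mf P^\nu)$. They become $(I-M_\eps)(P^\nu_i)_{\nu\in Z}\ge0$, where $M_\eps$ has nonnegative entries and $M_0$ is nilpotent. By the Neumann series $P_i^\nu\ge0$ on $Z$. If $P^\nu_i=0$ at some site, then \eqref{discrete} forces the same at its neighbours, and so at the root, which is impossible.

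Since the graph is a tree, there are $m_\nu>0$ such that $m_\nu r_{\nu\mu}=m_\mu r_{\mu\nu}=:c_{\nu\mu}$. Renaming $\theta_\nu-\sum_\mu r_{\nu\mu}$ as $\theta_\nu$, we obtain \eqref{symmetric}.
\end{proof}

\section{From trees to domains}\label{sec:dom}

Fix $\lambda\ge0$ and a smooth bounded domain $\Omega\subset\R^N$, $N=2,3$. A solution of \eqref{sysV} is \emph{regular} if the differential of the map
\[
(\mf u,V)\in(H^1_0)^d\times L^2\ \longmapsto\ \big(-\Delta u_i+Vu_i-\pi_i(\mf u)u_i\big)_i\in(H^{-1})^d
\]
is onto at $(\mf u,V)$.

\begin{remark}\label{rem:pos}
We shall use twice the following fact. Let $w_k\to w$ in $L^4$, with $w>0$ a.e., let $g_k$ converge in $L^2$, and assume that $|w_k^-|_4^2\le C\int_\Omega|g_k|(w_k^-)^2$. Then $w_k\ge0$ for $k$ large. Indeed, the measure of $\{w_k<0\}$ tends to $0$, so $|g_k1_{\{w_k<0\}}|_2\to0$, and we conclude by the H\"older inequality.
\end{remark}

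\begin{proposition}\label{prop:trap}
If \eqref{symmetric} has a positive regular solution, then \eqref{sysV} has a positive regular solution for some $V\in C^\infty(\overline\Omega)$ which equals $\lambda+1$ near $\pa\Omega$.
\end{proposition}

\begin{proof}
Choose $V_0\in C^\infty(\overline\Omega)$, equal to $\lambda+1$ near $\pa\Omega$, such that the first Dirichlet eigenvalue of $-\Delta+V_0$ is $0$. Let $\phi>0$ be the eigenfunction. We set
\[
\mathcal H:=\{v:\phi v\in H^1_0\},\qquad\mathcal X:=\{v:\phi v\in L^4\},\qquad E_\rho(v):=\int_\Omega\rho\,\phi^2|\nabla v|^2,
\]
the norms being those of $\phi v$. Recall that $E_1(v)=\int_\Omega|\nabla(\phi v)|^2+V_0(\phi v)^2$.

\textbf{Step 1)} \emph{Embedding the tree.} Trees are planar. So we can choose balls $D_\nu\Subset\Omega$ with disjoint closures, and for each edge $e=\nu\mu$ a tube $U_e\Subset\Omega$ which meets $D_\nu$ and $D_\mu$ and stays away from the other balls and tubes. Let $\rho_e\ge0$ be smooth and positive exactly on $U_e$. We normalize it so that the infimum of $E_{\rho_e}(v)$, among the functions equal to $1$ on $D_\nu$ and to $0$ on $D_\mu$, is $c_{\nu\mu}$. This is possible because the infimum is positive, by the Poincar\'e inequality.

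Let $\rho:=\eta+\sum_e\rho_e$ with $\eta>0$, and let $\mf L$ be the symmetric matrix of the quadratic form
\begin{equation}\label{schur}
(t_\nu)\mapsto\min\{E_\rho(v):\ v\in\mathcal H,\ v=t_\nu\text{ on $D_\nu$ for every $\nu$}\}.
\end{equation}
Since the tubes are separated, as $\eta\downarrow0$ this form decreases to the sum over the edges of $c_{\nu\mu}(t_\nu-t_\mu)^2$. By regularity, we can fix $\eta$ so small that
\begin{equation}\label{L}
\sum_\mu L_{\nu\mu}P^\mu_i=m_\nu\big(\pi_i(\mf P^\nu)-\theta_\nu\big)P_i^\nu
\end{equation}
has a positive regular solution $(\mf P,\theta^0)$. Let $v_i^0$ be the minimizer in \eqref{schur} with data $(P^\nu_i)_\nu$. By truncation, $v^0_i\ge\min_\nu P_i^\nu>0$.

\textbf{Step 2)} \emph{A singular perturbation.} Let $\chi\ge0$ be smooth, positive exactly on $\bigcup_\nu D_\nu$, and such that $\int_{D_\nu}\chi^2\phi^4=m_\nu$. Let $\Theta:=\sum_\nu\theta_\nu\zeta_\nu$, where $\zeta_\nu\in C_c^\infty(\Omega)$ equals $1$ on $D_\nu$ and $0$ on the other balls. With $\omega:=\chi+\eps\rho$, we look for weak solutions $v_i\in\mathcal H$ of
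\begin{equation}\label{weighted}
-\eps^{-1}\operatorname{div}(\omega\phi^2\nabla v_i)=\omega^2\phi^4\big(\pi_i(\mf v)-\Theta\big)v_i .
\end{equation}
The forms
\[
a_\eps(v):=\eps^{-1}E_\chi(v)+E_\rho(v)+\int_\Omega\chi^2\phi^4v^2
\]
are coercive on $\mathcal H$, uniformly in $\eps$. For $g\in L^{4/3}$, let $T_\eps g$ be the minimizer of $a_\eps(v)-2\int g\phi v$. We define $T_0g$ in the same way, omitting the first term of $a_\eps$ and minimizing among the functions which are constant on each $D_\nu$. By monotone convergence of the forms, $T_\eps\to T_0$ strongly on $H^{-1}$. Since $L^{4/3}$ embeds compactly in $H^{-1}$, the convergence holds in operator norm from $L^{4/3}$ to $\mathcal X$. Consequently the maps
\[
\mathcal F_\eps(\mf v,\theta):=\Big(v_i-T_\eps\big[\phi^3\big(\omega^2(\pi_i(\mf v)-\Theta)+\chi^2\big)v_i\big]\Big)_i\in\mathcal X^d,\qquad\mf v\in\mathcal X^d,
\]
converge to $\mathcal F_0$ in $C^1$ on bounded sets. For $\eps>0$, the zeros of $\mathcal F_\eps$ solve \eqref{weighted}.

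If $g$ is supported in the balls, then $T_0g$ is the minimizer in \eqref{schur} with the data $(t_\nu)$ determined by $\sum_\mu L_{\nu\mu}t_\mu+m_\nu t_\nu=\int_{D_\nu}g\phi$. Hence $\mathcal F_0(\mf v^0,\theta^0)=0$. For the same reason, the substitution $\dot{\mf v}=\mf f+\mf w$ reduces the equation $\mathcal F_0'(\mf v^0,\theta^0)[\dot{\mf v},\dot\theta]=\mf f$ to the linearization of \eqref{L} with a right hand side. Thus this differential is onto.

For small $\eps>0$, therefore, $\mathcal F_\eps$ has a zero $(\mf v,\theta)$ at which its differential is onto, and these zeros tend to $(\mf v^0,\theta^0)$. Testing with $v_i^-$ and applying Remark \ref{rem:pos} to $\phi v_i$, we get $v_i\ge0$.

\textbf{Step 3)} \emph{The potential.} Let $\psi:=\sqrt{\eps\omega}\,\phi$ and $u_i:=\psi v_i$. Equation \eqref{weighted} reads $-\operatorname{div}(\psi^2\nabla v_i)=\psi^4(\pi_i(\mf v)-\Theta)v_i$. This is \eqref{sysV} with
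\[
V:=\frac{\Delta\psi}\psi+\psi^2\Theta .
\]
Near $\pa\Omega$ the function $\omega$ is constant and $\Theta=0$, so $V$ is smooth and equals $\lambda+1$ there. The solution is positive by the strong maximum principle. It is regular because variations of $\theta$ are variations of $V$.
\end{proof}

We now replace the potential by holes. Let $W\in C(\overline\Omega)$ be positive. For $k$ large, let $\Omega_k^W$ be the smooth domain obtained by removing from $\Omega$, around each $x\in\Omega\cap k^{-1}\Z^N$ with $\operatorname{dist}(x,\pa\Omega)>1/k$, the closed ball of radius
\[
\frac{W(x)}{4\pi k^3}\quad\text{if $N=3$},\qquad e^{-2\pi k^2/W(x)}\quad\text{if $N=2$}.
\]
Let $R^W_k$ be the Dirichlet inverse of $-\Delta+\lambda$ in $\Omega^W_k$, followed by extension by zero. Let $R^W$ be the Dirichlet inverse of $-\Delta+\lambda+W$ in $\Omega$. The classical homogenization theorem for perforated domains states that
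\begin{equation}\label{CM}
R_k^Wg\rightharpoonup R^Wg\quad\text{in $H^1_0(\Omega)$ as $k\to\infty$, for every $g\in H^{-1}(\Omega)$};
\end{equation}
see \cite{CM} for constant $W$, and \cite{DM} for variable densities.

\begin{proposition}\label{prop:holes}
Assume that \eqref{sysV} has a positive regular solution $\mf u^*$ with $V=\lambda+W^*$, where $W^*\in C(\overline\Omega)$ is positive. Then, for $k$ large, \eqref{sys} has a positive solution in $\Omega_k^W$ for some $W$ close to $W^*$.
\end{proposition}

\begin{proof}
Let $W_k\to W>0$ uniformly, and let $g\ge0$. For every $\eps\in(0,1)$ and $k$ large, the maximum principle gives
\[
R_k^{(1+\eps)W}g\le R_k^{W_k}g\le R_k^{(1-\eps)W}g.
\]
The embeddings $L^{4/3}\subset H^{-1}$ and $H^1_0\subset L^4$ are compact. Together with \eqref{CM}, this shows that $R_k^W\to R^W$ in operator norm from $L^{4/3}$ to $L^4$, uniformly for $W$ in compact sets of positive functions. For fixed $k$ the holes depend continuously on $W$, and so does $R_k^W$.

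The linearization of \eqref{sysV} with respect to $\mf u$ is a Fredholm operator, and $C(\overline\Omega)$ is dense in $L^2$. So there is a finite dimensional space $\mathcal Z\subset C(\overline\Omega)$ such that the map
\[
\mathcal G(\mf u,W):=\big(u_i-R^W[\pi_i(\mf u)u_i]\big)_i\in(L^4)^d,\qquad(\mf u,W)\in(L^4)^d\times(W^*+\mathcal Z),
\]
has at $(\mf u^*,W^*)$ a surjective differential with finite dimensional kernel. Hence, on a small closed ball centred at $0$ in $(L^4)^d$, it has a bounded continuous right inverse $\mf f\mapsto(\mf u(\mf f),W(\mf f))$, with value $(\mf u^*,W^*)$ at $0$. The map
\[
\mf f\longmapsto\Big(\big(R_k^{W(\mf f)}-R^{W(\mf f)}\big)\big[\pi_i(\mf u(\mf f))u_i(\mf f)\big]\Big)_i
\]
is continuous, has bounded range in $(H^1_0)^d$, and tends to $0$ uniformly as $k\to\infty$. By the Schauder theorem, for $k$ large it has a fixed point $\mf f_k$, and $\mf f_k\to0$.

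The fixed point equation says that $u_i=R_k^W[\pi_i(\mf u)u_i]$ for $\mf u=\mf u(\mf f_k)$ and $W=W(\mf f_k)$. That is, $\mf u$ solves \eqref{sys} in $\Omega_k^W$. Since $\mf u(\mf f_k)\to\mf u^*$ in $L^4$, positivity follows from Remark \ref{rem:pos} and the strong maximum principle.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:post}]
Let $\mf B=\mf B_0+h\mf J$, with $h=H$ or $h=3H$, be built from the automaton of Lemma \ref{lem:aut}. Point $(ii)$ follows from Proposition \ref{prop:non}.

If the list is solvable, Propositions \ref{prop:tree} and \ref{prop:trap} give a positive regular solution $(\mf u,V)$ of \eqref{sysV} with matrix $\mf B_0$, in any smooth bounded domain. The neutral component does not appear in any $\pi_i$. So we still have a positive regular solution after multiplying $u_0$ by an arbitrary positive constant. The change of variables
\[
\tilde V:=V+h\sum_iu_i^2
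\]
turns it into a positive regular solution $(\mf u,\tilde V)$ with matrix $\mf B$, and $\tilde V\in C^\infty(\overline\Omega)$. This proves the second part of $(i)$.

Near $\pa\Omega$ we have $\tilde V\ge\lambda+1$. Away from $\pa\Omega$ we have $\tilde V>\lambda$, provided the constant multiplying $u_0$ is large. Taking $\Omega$ to be a ball, we obtain the first part of $(i)$ from Proposition \ref{prop:holes}.
\end{proof}

\section{Further results and comments}\label{sec:further}

\paragraph{Prescribed domains.} For Theorem \ref{thm:NP} we use three known facts.
\begin{itemize}
\item Deciding whether a simple cubic graph is $3$-edge-colourable is NP-complete \cite{Ho}.
\item If $\mf C$ is the adjacency matrix of a graph with independence number $\alpha$, then $\rho\cdot(\mf I+\mf C)\rho\ge(\sum_i\rho_i)^2/\alpha$ for every vector $\rho\ge0$ \cite{MS}.
\item If $\beta_{ii}>0$ and $\beta_{ij}\le0$ for $i\ne j$, then \eqref{sys} has a positive solution in every $\Omega$ as in Theorem \ref{thm:NP}; see \cite[Corollary 1.4 and Theorem 1.9]{So}.
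\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
Take a simple cubic graph with $n$ edges, and consider the $3n$ pairs $i=(e,t)$, where $e$ is an edge and $t\in\Z_3$ is a colour. Two distinct pairs are \emph{in conflict} if they have the same edge, or if they have adjacent edges and the same colour. Let $\mf C$ be the adjacency matrix of this relation. Its independence number is $n$ if the graph is $3$-edge-colourable, and at most $n-1$ otherwise. With each $i$ we associate two components $u_i,u_{i'}$, and we set
\[
\mf B:=\begin{pmatrix}\mf I-2n\mf C&\mf E\\ \mf E&\mf E+\mf I\end{pmatrix},\qquad\mf E:=2(n\mf I-\mf J).
\]

Suppose that there is no colouring, and that $\mf u$ is a positive solution. With $\rho_i=u_i^2$ and $\rho'_i=u_{i'}^2$, we have pointwise
\begin{align*}
\sum_i\rho_i(\pi_i-\pi_{i'})&=\rho\cdot\big(2\mf J-(2n-1)\mf I-2n\mf C\big)\rho-\rho\cdot\rho'\\
&\le\Big(2-\frac{2n-1}{n-1}\Big)\Big(\sum_i\rho_i\Big)^2<0 .
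\end{align*}
On the other hand, \eqref{ground} for the index $i'$, with $\varphi=u_i$, gives $\int_\Omega u_i^2(\pi_i-\pi_{i'})\ge0$ for every $i$. This is a contradiction.

Suppose now that $e\mapsto t(e)$ is a colouring. The sets $S_h:=\{(e,t(e)+h)\}$, $h\in\Z_3$, partition the pairs. An element of $S_h$ is in conflict with no element of $S_h$, and with exactly three elements of each of the other two sets. Therefore the ansatz $u_i=w_h$, $u_{i'}=w'_h$ for $i\in S_h$ reduces \eqref{sys} to a system of the same type with six components. Its matrix is symmetric, with diagonal entries $1$ and off-diagonal entries in $\{0,-2n,-6n\}$. Hence it has a positive solution.
\end{proof}

\paragraph{Open problems.} The domain, or the potential, in Theorem \ref{thm:post}-$(i)$ depends on a solution of the Post list. We do not know whether the existence of a positive solution of \eqref{sys} is undecidable in one fixed domain, such as a ball or $\R^N$. Our solutions are not obtained by minimization, and the corresponding question for minimizers on Nehari-type sets is open as well. Finally, we have not tried to optimize the number $400$. The smallest $d$ for which Theorem \ref{thm:main} holds is at least $3$, and it would be interesting to determine it.

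\end{document}
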